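# A Polynomial Threshold for Complete Monotonicity of Elementary Symmetric Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott and Sokal conjectured that the power $E_{m,n}^{-\alpha}$ of an elementary symmetric polynomial is completely monotone for all $\alpha\ge (n-m)/2$. We prove complete monotonicity for all $\alpha\ge (n-m+1)^C$, where $C$ is an absolute constant. Thus the threshold is polynomial in $n-m$, whatever the number of variables. The sharp bound remains open.

## 1. Introduction

A smooth function on $\mathbb R^n_{>0}$ is *completely monotone* if its partial derivatives of order $j$, multiplied by $(-1)^j$, are nonnegative for every $j\ge0$. One certifies this property by writing the function as the Laplace transform of a nonnegative density, the *Riesz kernel*. We seek such certificates for negative powers of
$$E_{m,n}(x)=\sum_{i_1<\dots<i_m}x_{i_1}\cdots x_{i_m}.$$

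**Conjecture 1.1** (Conjecture 1.11 in [SS]). *Let $2\le m\le n$ and $\alpha>0$. Then $E_{m,n}^{-\alpha}$ is completely monotone if and only if $\alpha\ge(n-m)/2$.*

Scott and Sokal settled the case $m=2$, and sufficiency for $m=n-1$ goes back to Szegő [Sz]. Kozhasov, Michałek and Sturmfels proved necessity in general [KMS, Theorem 6.6]. They also proved complete monotonicity for large $\alpha$ [KMS, Theorem 6.4]. With $k=n-m$, their recursion gives the range $\alpha\ge \frac k2\,(n-1)!/(k+1)!$. Wei [W] showed that $\alpha\ge4096n^2$ suffices for every hyperbolic polynomial in $n$ variables.

Both bounds grow with $n$, whereas the conjectured bound depends only on $k$. Our main result, Theorem 6.1, gives complete monotonicity for
$$\alpha\ \ge\ (n-m+1)^C .$$

The argument proceeds as follows. Section 2 collects inequalities for hyperbolic polynomials. In Section 3 we place the inversion integral at its real saddle point, as in [W]. We then integrate out one variable, as in [SS, Lemma 3.3] and [KMS]. All but polynomially many of the remaining variables interact only through $k$ power sums. Section 4 bounds the integrand on the whole contour.

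The Gaussian approximation of [W] does not suffice here, because its errors accumulate over the $n$ variables. Section 5 provides a substitute, which transfers nonvanishing of Laplace transforms from one complex measure to another. In Section 6 we use it to show that the Riesz kernel has no zeros in the interior of the dual cone.

Throughout, $k=n-m\ge1$, and $c,C$ are positive absolute constants. We write $X\lesssim Y$ or $Y\gtrsim X$ for $X\le(2k)^CY$, and $X=O(Y)$ for $|X|\lesssim Y$. **All implied constants are thus polynomial in $k$ and independent of $n$ and $\alpha$.** The letters $r,\kappa,\varepsilon$ denote small numbers that are $\gtrsim1$. They may decrease from one occurrence to the next.

## 2. Hyperbolic Polynomials

We use the basic theory in [G2, R]. Let $p$ be hyperbolic with open hyperbolicity cone $\mathcal C$. For $x\in\mathcal C$ and real $\xi$ we have $p(x+\zeta\xi)=p(x)\prod_j(1+\zeta\mu_j)$ with real $\mu_j$. Put
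$$\|\xi\|_x^2=-D^2\log p(x)[\xi]=\sum\mu_j^2,\qquad \mathcal E_x(\xi)=\log\frac{|p(x+\mathrm i\xi)|}{p(x)}=\frac12\sum\log(1+\mu_j^2).$$

**Lemma 2.1.** *Let $x\in\mathcal C$ and $x'-x\in\overline{\mathcal C}$. On passing from $x$ to $x'$, the ordered positive $\mu_j$ do not increase, and neither do the ordered moduli of the negative $\mu_j$. Hence $\|\xi\|_{x'}\le\|\xi\|_x$, and $\mathcal E_x(\tau\xi)-\mathcal E_{x'}(\tau\xi)$ is nondecreasing in $\tau\ge0$.*

*Proof.* For $s>0$, the number of $\mu_j>s$ is the number of negative eigenvalues of $sx-\xi$. This number is the same for all directions in $\mathcal C$. It does not increase when an element of $\overline{\mathcal C}$ is added. The same applies to $-\xi$. ∎

For a list $x$ of any length $d\ge k$, write $F(x)=E_{d-k}(x)$, and let $\mathcal C$ be the corresponding cone. The polynomial
$$g_x(s)=\frac1{k!}\prod_i(x_i+\partial_s)\,s^k=\sum_{j=0}^kE_{d-k+j}(x)\frac{s^j}{j!}$$
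has only real zeros. So for $x\in\mathcal C$ it equals $F(x)\prod_{l=1}^k(1+\lambda_ls)$ with real $\lambda_l$. Set
$$h(x)=\sum\lambda_l=\frac{E_{d-k+1}(x)}{E_{d-k}(x)},\qquad\gamma(x)=\sum\lambda_l^2,\qquad|\lambda(x)|=\sum|\lambda_l|.$$
Then $|g_x^{(j)}(0)|\le F(x)|\lambda(x)|^j$.

Adjoining a variable gives $F(x_0,x)=F(x)(x_0+h(x))$. We have $(x_0,x)\in\mathcal C$ exactly when $x\in\mathcal C$ and $x_0>-h(x)$. By the matrix determinant lemma, the numbers $\lambda_l(x_0,x)$ are the eigenvalues of
$$\operatorname{diag}(\lambda)-\frac{\lambda\lambda^T}{x_0+h(x)}.\tag{2.1}$$

**Lemma 2.2.** *Let $x\in\mathcal C$ and $\Sigma=\sum_i1/\max(1,x_i)$.*

*(a) Both $h$ and $\sum_l\max(\lambda_l,0)$ are nondecreasing in each coordinate. If $\Sigma\ge2k$, then $|\lambda(x)|\le4k/\Sigma-h(x)$.*

*(b) $\operatorname{Re}h(x+\mathrm i\tau\xi)$ is nondecreasing in $\tau\ge0$. In particular, $h$ is concave.*

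*(c) If all $x_i\ge1$ and $\Sigma\ge2k$, then $\mathcal E_x(\xi)\ge\sum_i\bigl(1-\frac{4k}{\Sigma x_i}\bigr)\log|1+\mathrm i\xi_i/x_i|$.*

*Proof.* (a) Monotonicity follows from (2.1). If all $x_i\ge1$ and $t_i=1/x_i$, then all $\lambda_l\ge0$. In that case $h=E_{k-1}(t)/E_k(t)\le2k/\Sigma$, because $kE_k(t)\ge(\Sigma-k)E_{k-1}(t)$. In general, raise each $x_i$ to $\max(1,x_i)$.

(b) Apply Lemma 2.1 to the points $(x_0,x)$ and $(x_0',x)$ and the direction $(0,\xi)$, and let $x_0'\to\infty$. This shows that $|x_0+h(x+\mathrm i\tau\xi)|-x_0$ is nondecreasing in $\tau$. Now let $x_0\to\infty$.

(c) Put $z_i=1+\mathrm i\xi_i/x_i$ and $\delta_i=t_i\partial_i\log E_k(t)\le t_ih$. Hyperbolicity of $E_k$ and Jensen's inequality give
$$|E_k(t/z)|\ge E_k(t/|z|^2)\ge E_k(t)\prod|z_i|^{-2\delta_i}.$$
Since $F(x)=E_k(1/x)\prod x_i$, this is the claim. ∎

On the orthant, the concavity in (b) is due to Marcus and Lopes [ML]. It holds for every $k$. Hence, on the cone of $E_j$, the norm $\|\cdot\|_x$ of $E_{j-1}$ is at most that of $E_j$.

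## 3. Saddle Points

Let $J=C_0k^4$, where $C_0$ is a large absolute integer. Assume $n\ge2J$ and $\alpha\ge4$. By Lemmas 2.1 and 2.2(c), Gårding's integral [G1]
$$q(y)=(2\pi)^{-n}\int_{\mathbb R^n}e^{\langle y,x+\mathrm i\xi\rangle}F(x+\mathrm i\xi)^{-\alpha}\,d\xi$$
converges absolutely, locally uniformly in $x\in\mathcal C$. It is therefore independent of $x$. It defines a continuous, real, homogeneous function, supported in the dual cone $\mathcal C^*$, whose Laplace transform is $F^{-\alpha}$.

Fix $y\in\operatorname{int}\mathcal C^*$. Let $(a_0,a)=(a_0,a_1,\dots,a_{n-1})$ minimize $\langle y,x\rangle-\alpha\log F(x)$ on $\mathcal C$, labeled so that $a_0$ is the smallest coordinate. Write $h_*=h(a)$ and $\gamma=\gamma(a)$. Every $a_i$ exceeds $-h_*$. This forces $h_*>0$, since $h$ is positive on the orthant.

At most $k$ coordinates of a point in $\mathcal C$ are nonpositive. After rescaling $y$ we may thus assume that
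$$\sum_{i\ge1}1/\max(1,a_i)=J+\tfrac12.$$
Let $S=\{i\ge1:a_i\le1\}$ and $W=\{i\ge1:a_i>1\}$, and put $t_i=1/a_i$ for $i\in W$. Then
$$|S|\le J,\qquad \tfrac12\le p_W:=\sum_Wt_i\le J+1 .$$
Define
$$\sigma=\max(a_0+h_*,\,100\gamma),\qquad\Theta=\frac{\sigma}{a_0+h_*}\ge1,\qquad a^+=(\sigma-h_*,a)\in\mathcal C,$$
$$\mathcal H(x)=\frac{\langle\nabla h(a),x\rangle-h(x)}{\sigma},\qquad\mathcal B(x)=\langle\nabla\log F(a),x-a\rangle-\log\frac{F(x)}{F(a)}.$$
Integration over $x_0$ shows that, for each $\varrho>0$, the number $q(y)$ is a positive multiple of
$$\int_{\mathbb R^{n-1}}\exp\bigl(\alpha(\Theta\mathcal H+\mathcal B)(\varrho(a+\mathrm i\xi))\bigr)\,d\xi.\tag{3.1}$$

We use the coordinates
$$u=x_S-a_S,\qquad z_i=x_i/a_i\ \ (i\in W),\qquad P_j=\sum_Wt_i^j(z_i^{-j}-1)\ \ (1\le j\le k).$$
Changing $a_W$ to $x_W$ acts on $g$ by the operator
$$\prod_Wz_i\cdot\exp\Bigl(\sum_{j=1}^k(-1)^{j-1}P_j\,\partial_s^j/j\Bigr).\tag{3.2}$$
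Let $\tilde a$ be obtained from $a^+$ by raising all coordinates below $1$ to $1$.

**Lemma 3.1.** *Let $x'$ lie on the segment from $a^+$ to $\tilde a$. Displace its coordinates in $\{0\}\cup S$ by $\bar u$, and multiply those in $W$ by $z_i$. Using (3.2), write the resulting value of $F$ as $F(x')f(\bar u,P)\prod z_i$. Then $|f-1|\le\frac12$ for all complex $(\bar u,P)$ with $\|\bar u\|_{x'}+|P|\le r$.*

*Proof.* Let $\bar u$ be real with $\|\bar u\|_{x'}\le1/(1000k)$. We first show that $|\lambda(x'+\bar u)|\le1$.

Let $h_i$ be the value of $h$ on the list with entry $i$ deleted. Consider
$$U=\sum_W(x_i\partial_i\log F-1)=-\sum_W\frac{t_ih_i}{1+t_ih_i}.$$
By (2.1), $h_i(x')\ge h(x')\ge h(a^+)\ge-1/100$, so $U(x')\le p_W/99$.

The function $k+U$ is the logarithmic derivative at $\theta=1$ of the hyperbolic polynomial $\theta^{k-|W|}F(x_0,x_S,\theta a_W)$. This derivative is homogeneous of degree $-1$. By Lemma 2.1 it is nonincreasing along directions in the cone. Since $x'+\bar u-(1-\|\bar u\|_{x'})x'\in\overline{\mathcal C}$, we get
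$$k+U(x'+\bar u)\le\frac{k+U(x')}{1-\|\bar u\|_{x'}}.$$
Hence $U(x'+\bar u)\le p_W/50$, and so $h_i(x'+\bar u)\ge-1/50$ for some $i\in W$.

By Lemmas 2.1 and 2.2(c), the coordinates of $x'+\bar u$ in $S$ are at most $2$. Lemma 2.2(a) now gives $|\lambda|\le1/40$ for the list without entry $i$. Then (2.1) gives $|\lambda(x'+\bar u)|\le1$.

Consequently the polynomials $g^{(j)}_{x'+\bar u}(0)/F(x')$ are bounded by $2$ on a real ball of radius $\gtrsim1$. They have degree at most $J+1$ in $\bar u$. By Bernstein's growth inequality on real lines, they are bounded by $C$ on a complex ball whose radius is smaller by a factor $10J$. So $f$ is bounded on a ball of radius $\gtrsim1$. As $f(0,0)=1$, the Schwarz lemma finishes the proof. ∎

We write real vectors as $\xi=(w,(a_iv_i)_{i\in W})$ with $w\in\mathbb R^S$. On $\mathbb R^S$ we use the Euclidean norm
$$\|w\|^2=D^2(\mathcal H+\mathcal B)(a)[w]=\min_{w_0}\|(w_0,w)\|^2_{a^+}.$$
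It is nondegenerate by Lemmas 2.1 and 2.2(c).

**Proposition 3.2.** *There are real polynomials $\varphi_i,\chi_i$ and holomorphic functions $R_1,R_2=O(\|u\|^2+|P|^2)$ on the ball $\|u\|+|P|\le r$ such that*
$$\mathcal H=\sum_W\frac{(z_i-1)^2}{z_i}\varphi_i(1/z_i)+R_1(u,P),$$
$$\mathcal B=\sum_W\Bigl(z_i-1-\log z_i+\frac{(z_i-1)^2}{z_i}\chi_i(1/z_i)\Bigr)+R_2(u,P).$$
*On the disc of radius $2$ we have $|\varphi_i-\gamma t_i/\sigma|\le10^{-3}\gamma t_i/\sigma$ and $|\chi_i|\le10^{-3}t_i$.*

Here the logarithms are continued from $a$ along paths on which $(u,P)$ stays in the ball. Below, scaling $\xi$ and $\varrho$ always provides such a path.

*Proof.* By (3.2) we can write $F(x)=F(a)\mathsf B(u,P)\prod z_i$ and $h(x)=\mathsf h(u,P)$. Take $x'=a^+$ in Lemma 3.1 and put $\eta=(u_0+Dh(a)u)/\sigma$. Then $\|\bar u\|_{a^+}^2=|\eta|^2+\|u\|^2$ and
$$f=\mathsf B\cdot\bigl(1+\eta+(\mathsf h-h_*-Dh(a)u)/\sigma\bigr).$$
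Since $\mathsf B=\partial_\eta f$ and $\mathsf B(0,0)=1$, both $\log\mathsf B$ and $(\mathsf h-h_*-Dh(a)u)/\sigma$ are holomorphic and $O(1)$ on a smaller ball. Up to sign, $R_2$ and $R_1$ are their Taylor remainders of order two.

With $m_j=g_a^{(j)}(0)/F(a)$, the derivatives of $\log\mathsf B$ and $\mathsf h$ in $P_j$ at the origin are $\pm m_j/j$ and $\pm(m_{j+1}-m_1m_j)/j$. The latter equals $-\gamma$ for $j=1$, and has modulus at most $2k\gamma|\lambda(a)|^{j-1}$ in general. Moreover $|\lambda(a)|\le4k/J$. It remains to use the identity
$$z^{-j}-1+j(z-1)=\frac{(z-1)^2}{z}\sum_{l=0}^{j-1}(j-l)z^{-l}.\qquad∎$$

We record some consequences. Let $\operatorname{Re}z=\operatorname{Re}b\in[\frac34,\frac54]$ and $|b|\le\frac32$. Separating the constant terms of $\varphi_i$ and $\chi_i$ gives
$$\operatorname{Re}\frac{(z-b)^2}{z}\varphi_i(b/z)\le-\frac{\gamma t_i}{2\sigma}\Bigl|1-\frac bz\Bigr|^2,\qquad\Bigl|\operatorname{Re}\frac{(z-1)^2}{z}\chi_i(1/z)\Bigr|\le\frac{t_i}{100}\Bigl|1-\frac1z\Bigr|^2.\tag{3.3}$$
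Let $(\hat u,\hat P)$ denote the coordinates of $x/b$. When they lie in the ball, homogeneity of $\mathcal H$ gives
$$\mathcal H(x)=\sum_W\frac{(z_i-b)^2}{z_i}\varphi_i(b/z_i)+bR_1(\hat u,\hat P).\tag{3.4}$$
Finally,
$$D^2(\mathcal H+\mathcal B)(a)[\xi]\ge\sum_Wv_i^2+\tfrac12\|w\|^2-O\Bigl(\sum_Wt_iv_i^2\Bigr).\tag{3.5}$$
For $\xi=a$ the left side is $m-1\le|W|+|S|$. Hence $\|a_S\|\lesssim1$.

## 4. Growth and Curvature

Put $\Delta(\xi)=-\operatorname{Re}\mathcal H(a+\mathrm i\xi)$. By Lemma 2.2(b), this is nonnegative and nondecreasing along rays. For real $\beta$ let
$$D_\beta(\xi)=\min\Bigl(1,\frac{\|w-\beta a_S\|^2}{1+\beta^2}\Bigr)+\sum_Wt_i\min\Bigl(1,\frac{(v_i-\beta)^2}{1+\beta^2}\Bigr),$$
$$L(\xi)=\log(1+\|w\|^2)+\sum_Wt_i\log(1+v_i^2).$$

**Lemma 4.1.** *For all real $\xi$,*
$$\log(1+\Delta(\xi))-\operatorname{Re}\mathcal B(a+\mathrm i\xi)\ \ge\ \sum_W(1-t_i/2)\log|1+\mathrm iv_i|+\kappa L(\xi).$$

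*Proof.* The left side equals $\mathcal E_{a^+}(\bar\xi)$, where $\bar\xi=(\xi_0,\xi)$ and $\xi_0=-\operatorname{Im}h(a+\mathrm i\xi)$. Put $\bar w=(\xi_0,w)$, $R=\|\bar w\|_{a^+}\ge\|w\|$ and $\tilde R=\|\bar w\|_{\tilde a}$. Since $\tilde R^2\le\sum(\bar w_i/\tilde a_i)^2$, Lemma 2.2(c) gives
$$\mathcal E_{\tilde a}(\bar\xi)\ge\sum_W(1-t_i/2)\log|1+\mathrm iv_i|+\tfrac14\log(1+\tilde R^2)+\tfrac18\sum_Wt_i\log(1+v_i^2).$$
It therefore suffices to prove that
$$\log(1+R^2)\lesssim\mathcal E_{a^+}(\bar\xi)-\mathcal E_{\tilde a}(\bar\xi)+\log(1+\tilde R^2)+\sum_Wt_i\log(1+v_i^2).\tag{4.1}$$
We may assume $R>2\tilde R$.

Write $T(v)=\sum t_i\min(1,v_i^2)$. For $z_i=1+\mathrm iv_i$ we have $|\operatorname{Re}P|+|P|^2\lesssim T(v)$. Suppose that $\|\bar w\|_{x'}^2$ and $T(v)$ are at most $r^2$. Expanding $\log f$ in Lemma 3.1 then yields
$$\Bigl|\mathcal E_{x'}(\bar\xi)-\sum_W\log|z_i|-\tfrac12\|\bar w\|_{x'}^2\Bigr|\le\tfrac1{20}\|\bar w\|_{x'}^2+O(T(v)).$$

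Choose consecutive points $x^{(j)}$ on the segment with $\|\bar w\|_{x^{(j)}}=2^{-j}R$, for as long as $2^{-j}R\ge\tilde R$. Let $\tau_j=\min(1,2^jr/R)$. Apply the last estimate to $\tau_j\bar\xi$ at $x^{(j)}$ and $x^{(j+1)}$, and then use Lemma 2.1. The result is
$$\min(r,2^{-j}R)^2\lesssim\mathcal E_{x^{(j)}}(\bar\xi)-\mathcal E_{x^{(j+1)}}(\bar\xi)+T(\tau_jv).$$
This also holds, trivially, when $T(\tau_jv)>r^2$. Sum over $j=0$ and all further $j$ with $2^{-j}R\ge\max(r,2\tilde R)$. For these indices $\sum_j\min(1,\tau_j^2v^2)\le C\log(1+v^2)$, and (4.1) follows. ∎

We next show that $\mathcal H$ is curved in all directions except the radial one. The first step quantifies the strict curvature of derivative cones found by Renegar [R].

**Lemma 4.2.** *Suppose $\Theta>1$. For each real $\xi$ there is a real $\beta$ with $D_\beta(\xi)\lesssim\Delta(\xi)$ and $\log(1+\beta^2)\lesssim L(\xi)$.*

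*Proof.* Here $\sigma=100\gamma$.

*Step 1.* We claim that
$$D^2\mathcal H(a)[\xi]\gtrsim\min_\beta\Bigl(\|w-\beta a_S\|^2+\sum_Wt_i(v_i-\beta)^2\Bigr).\tag{4.2}$$
Subtracting a multiple of $a$ from $\xi$, we may assume $Dh(a)\xi=0$.

As $h_*>0$, the point $a$ lies in the cone of $E_{m,n-1}$. Let $\mu_j(x)>0$ be the eigenvalues of $x$ for this polynomial in the direction $\mathbf 1$. Then $\phi:=k/h=\sum\mu_j^{-1}$. In particular $D_{\mathbf 1}h\le k$, so $h(a+h_*\mathbf 1)\le(k+1)h_*$. The point $a+h_*\mathbf 1$ is positive, so Lemma 2.2(a) gives $|\lambda(a)|\le(2k+1)h_*$. With $Q_s=D^2\phi(a+s\mathbf 1)[\xi]$ we obtain
$$D^2\mathcal H(a)[\xi]=\frac{h_*^2}{100k\gamma}\,Q_0\gtrsim Q_0 .$$
A convex symmetric function of the eigenvalues is convex in $x$ [BGLS, Theorem 3.9]. Applied to $\sum\mu_j^{-2}$, this shows that $Q_s$ is nonincreasing in $s$.

We bound $Q_2$ from below. Put $\tau_i=1/(a_i+2)\le1$ and $\Sigma=\sum\tau_i\ge J/3$. In reciprocal variables, $\phi=kE_k/E_{k-1}$. Consider complex $\tau'$ with $|E_1(\tau')-\Sigma|\le\Sigma/2$ and $\sum|\tau_i'|^2\le4\Sigma$. Write
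$$\prod(1+\tau'_iz)=e^{E_1z}\Bigl(1+\sum_{l\ge2}c_lz^l\Bigr).$$
Cauchy's estimate on $|z|=\Sigma^{-1/2}$ gives $|c_l|\le(C\sqrt\Sigma)^l$. Hence $|j!E_j/E_1^j-1|\le Ck^2/\Sigma$ for $j\le k$, and so $|\phi-E_1|\le Ck^2$.

Apply Cauchy's estimate to $\phi-E_1$ at $\tau$. Its partial derivatives are at most $Ck^2/\sqrt\Sigma$ in modulus, and its Hessian on a vector $\delta$ is at most $Ck^2\Sigma^{-1}\sum\delta_i^2/\tau_i$ in modulus. The chain rule and the choice of $J$ now give
$$Q_0\ge Q_2\ge\sum\tau_i^3\xi_i^2\ge\tfrac1{27}\Bigl(\sum_Sw_i^2+\sum_Wt_iv_i^2\Bigr).$$
Finally, $-Q_s$ is the derivative in $s$ of $-D^2\log E_m(a+s\mathbf 1)[\xi]$. By the comparison of norms at the end of Section 2,
$$D^2\mathcal B(a)[\xi]\le-D^2\log E_m(a)[\xi]\le2Q_0+\sum\tau_i^2\xi_i^2\le\sum_Wv_i^2+29Q_0 .$$
Together with (3.5), this gives $\|w\|^2\lesssim D^2\mathcal H(a)[\xi]$ and proves (4.2).

*Step 2.* Suppose $D_0(\xi)\le r^2$. Let $\beta$ minimize
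$$\|w-\beta a_S\|^2+\sum t_i\min(1,(v_i-\beta)^2),$$
and let $\tilde D$ be the minimum. Then $D_\beta\le\tilde D\le D_0$ and $\beta^2\le8D_0\le16L$.

Put $d_i=v_i-\beta$, and call $i$ *large* if $|d_i|>\sqrt r$. Let $\xi'$ be $\xi-\beta a$ with its large entries replaced by zero. Use (3.4) with $x=a+\mathrm i\xi$ and $b=1+\mathrm i\beta$. Up to an error $O((r\tilde D)^{1/2})$, the vector $(\hat u,\hat P)$ is $\mathrm i$ times the derivative of $(u,P)$ at $a$ in the direction $\xi'$. Taylor expansion, together with (3.3) for the large entries, gives
$$\Delta(\xi)\ge\tfrac12D^2\mathcal H(a)[\xi']+c\sum_{i\text{ large}}t_i\min(1,d_i^2)-O(\sqrt r\,\tilde D).$$
By (4.2) and the minimality of $\beta$, the sum of the first two terms is $\gtrsim\tilde D$. For small $r$ we conclude that $\tilde D\lesssim\Delta(\xi)$.

*Step 3.* Otherwise choose $0<\theta<1$ with $D_0(\theta\xi)=r^2$. Step 2, applied to $\theta\xi$, gives $\beta'$ and $\tilde D\lesssim\Delta(\theta\xi)\le\Delta(\xi)$. If $\tilde D\ge r^2/4$, take $\beta=0$, which works because $D_0\lesssim1$.

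If not, then $r^2\le2\tilde D+O(\beta'^2)$ forces $|\beta'|\gtrsim1$. Take $\beta=\beta'/\theta$. Then $D_\beta(\xi)\le\tilde D/\beta'^2$ and
$$\log(1+\beta^2)\le\log(1+\theta^{-2})\le L(\xi)/r^2.$$
The last inequality follows from $\log(1+v^2)\ge\min(1,\theta^2v^2)\log(1+\theta^{-2})$. ∎

## 5. Complex Measures

Our first lemma will let us take absolute values without losing a factor for each variable.

**Lemma 5.1.** *Let $e(z)=e^{\eta(z-1)}z^{-\nu}$, where $\eta,\varrho>0$ and $\nu-1-\varrho\eta\ge\sqrt{\nu-1}$. There is a probability measure $\Pi$ on the line $\operatorname{Re}z=\varrho$ such that*
$$\int e(z)G(z)\,d\operatorname{Im}z=\frac{2\pi\eta^{\nu-1}e^{-\eta}}{\Gamma(\nu)}\int G\,d\Pi$$
*for every bounded holomorphic function $G$ on $\operatorname{Re}z\ge\varrho$.*

*Proof.* The hypothesis makes $(1-|\tau|/\eta)_+^{\nu-1}e^{\varrho|\tau|}$ convex for $\tau>0$. By Pólya's criterion [P], it is the Fourier transform of a probability density. This gives the identity for $G=e^{-\tau z}$ with $\tau\ge0$. The span of these functions is weak-$*$ dense in $H^\infty$. ∎

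**Lemma 5.2.** *There are absolute constants $c_0,C$ with the following property. Let $\Phi$ be holomorphic on $|z|\le2$ in $\mathbb C^d$, with $|\Phi+z\cdot z/2|\le c_0$, and let $s\ge(2d)^C$. Then the integral $I=\int_{|v|\le1}e^{s\Phi(v)}dv$ over the real ball is nonzero, and*
$$\bigl|\log|s^{d/2}I|\bigr|\le s|\Phi(0)|+Cs|\nabla\Phi(0)|^2+Cd .$$

*Proof.* By Cauchy's estimates and the contraction principle, $\Phi$ has a critical point $z_0$ with $|z_0|\le2|\nabla\Phi(0)|$. The matrix $H=-D^2\Phi(z_0)$ is within $Cc_0$ of the identity. Deform the ball linearly to the contour $z_0+H^{-1/2}v$. On the boundary swept out, $\operatorname{Re}\Phi\le-1/3$, so its contribution is negligible.

On the new contour, $|\Phi-\Phi(z_0)+|v|^2/2|\le Cc_0|v|^3$. Splitting the integral at $|v|=s^{-2/5}$ shows that $I$ equals $(2\pi/s)^{d/2}(\det H)^{-1/2}e^{s\Phi(z_0)}$ with relative error at most $\frac12$. ∎

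Now fix $d\lesssim1$ and $s\ge\ell\ge1$. For a complex measure $\nu$ on $\mathbb C^d$ put $\mathcal M(\zeta)=\int e^{s\zeta\cdot X}d\nu(X)$. We say that $\nu$ is

- *concentrated at rate $A$* if $\int e^{sA|X|^2}d|\nu|\le e^{O(\ell)}$;
- *regular* if $\mathcal M$ has no zero on a ball of radius $\gtrsim1$ about $0$, and $|\mathcal M(0)|\ge e^{-O(\ell)}$.

The next proof uses a truncated Bargmann reproducing formula, in the manner of Sjöstrand [Sj].

**Proposition 5.3.** *Let $\nu$ be regular and supported in a ball of radius $\gtrsim1$ about $0$. Let $\Psi$ be holomorphic on this ball. Suppose that $\nu$ and $e^{s\Psi}\nu$ are concentrated at rates $A$ and $A'$, with $1\lesssim A,A'\lesssim1$, and that $|\Psi|\le3\max(A,A')|X|^2$. If $s/\ell$ exceeds a sufficiently large power of $2k$, then $e^{s\Psi}\nu$ is regular.*

*Proof.* Let $\delta>0$ be a small absolute constant. We first treat one small step. Assume that $|\Psi|\le\delta^2A|X|^2$, that the ball has radius at least $r$, and that $\mathcal M\ne0$ for $|\zeta|\le Ar$. Let $\ell'\ge d$ bound the two $O(\ell)$ terms for $\nu$. We show that the transform of $e^{s\Psi}\nu$ has no zero for $|\zeta|\le\delta^2Ar$, and has modulus at least $e^{-C\ell'}$ at $0$.

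Rescaling $X$ and $s$, we may take $A=r=1$. The function $\Lambda=s^{-1}\log(\mathcal M/\mathcal M(0))$ satisfies $\operatorname{Re}\Lambda\le|\zeta|^2/4+2\ell'/s$. By the Borel–Carathéodory inequality,
$$|\Lambda(\zeta)|\le2|\zeta|^2+4\ell'/s\quad(|\zeta|\le\tfrac12),\qquad|\nabla\Lambda(0)|^2\le C\ell'/s.\tag{5.1}$$
For $|\zeta|\le\delta^2$ put $f(X)=e^{s(\Psi(X)+\zeta\cdot X)}$ and
$$f^\sharp(X)=(\delta s/\pi)^d\int_{|Y|\le1/4}e^{\delta s(X-Y)\cdot\bar Y}f(Y)\,dY .$$
The passage from $f$ to $f^\sharp$ multiplies the homogeneous part of degree $j$ by the probability that a gamma variable of shape $j+d$ is at most $\delta s/16$. This probability is within $2^{j+d}e^{-\delta s/32}$ of $1$. Hence
$$|f^\sharp-f|\le2^{d+1}e^{\delta^2s-\delta s/32}\qquad\text{for }|X|\le1/16.$$
For larger $|X|$, both $|f|$ and $|f^\sharp|$ are at most $e^{s|X|^2/2}$. So $\int f\,d\nu$ differs by at most $e^{\ell'-\delta s/64}$ from
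$$\int f^\sharp d\nu=\mathcal M(0)\Bigl(\frac{\delta s}\pi\Bigr)^d\int_{|Y|\le1/4}e^{s(-\delta|Y|^2+\Lambda(\delta\bar Y)+\Psi(Y)+\zeta\cdot Y)}\,dY .$$

Complexify the real and imaginary parts of $Y$. On the ball of radius $\frac12$, the perturbation of $-\delta|Y|^2$ is at most $C\delta^2$. By Lemma 5.2 the last expression has modulus at least $e^{-C\ell'-C\delta^2s}$. For $\zeta=0$, the gradient bound in (5.1) improves this to $e^{-C\ell'}$. Both bounds dominate the error, which proves the small step.

In general, Hölder's inequality shows that $e^{\tau s\Psi}\nu$ is concentrated at rate $(1-\tau)A+\tau A'$ for $0\le\tau\le1$. We can therefore pass from $\tau=0$ to $\tau=1$ in at most $C(1+|\log(A/A')|)$ small steps. This number is at most $C\log(2k)$. Each step changes the radius and $\ell'$ by absolute factors, so the total loss is polynomial in $k$. ∎

## 6. Elementary Symmetric Polynomials

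**Theorem 6.1.** *There is an absolute constant $C$ such that $E_{m,n}^{-\alpha}$ is completely monotone on $\mathbb R^n_{>0}$ for all $1\le m\le n$ and all real $\alpha\ge(n-m+1)^C$.*

*Proof.* The case $m=n$ is clear. As $x_{n+1}\to\infty$, the function $x_{n+1}^\alpha E_{m+1,n+1}^{-\alpha}$ converges to $E_{m,n}^{-\alpha}$, with all derivatives in $x_1,\dots,x_n$. So we may keep $k\ge1$ fixed and assume $n\ge2J$.

Let $\alpha$ exceed a large power of $2k$. We show that the integral (3.1) is nonzero for every $y\in\operatorname{int}\mathcal C^*$. The continuous function $q$ then has constant sign on this connected set. That sign is positive, since the Laplace transform of $q$ is positive. This will prove the theorem.

Put
$$\theta_i=\min(1,\Theta t_i),\quad N=1+\sum_W\theta_i,\quad s=\alpha N,\quad\ell=\alpha^{3/4}N,\quad\varrho=1-2\alpha^{-1/2}.$$
Note that $N\lesssim\Theta$. We write $x=\varrho(a+\mathrm i\xi)$ and $b=\varrho(1+\mathrm i\beta)$. Define
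$$\mathcal G(\xi,\beta)=\Theta D_\beta(\xi)+\log(1+\|w\|^2)+\log(1+\beta^2)+\sum_W\theta_i\log(1+v_i^2),$$
and $\mathcal G_0(\xi)=\min_\beta\mathcal G(\xi,\beta)$. Then
$$N\min(1,\beta^2)\lesssim\mathcal G(\xi,\beta)\lesssim\mathcal G(\xi,\beta')+\Theta(\beta-\beta')^2.\tag{6.1}$$
For the first inequality, distinguish whether $|v_i|\le|\beta|/2$. For the second, distinguish whether $|\beta-\beta'|\le1$.

*Step 1: a global bound.* Scaling by $\varrho$ multiplies $\mathcal H$ by $\varrho$ and adds $(m-1)(\varrho-1-\log\varrho)$ to $\operatorname{Re}\mathcal B$. Also $\varrho\Delta\ge\log(1+\Delta)-4/\alpha$. Lemmas 4.1 and 4.2 therefore give
$$\operatorname{Re}(\Theta\mathcal H+\mathcal B)(x)\le\sum_W\bigl(\varrho-1-\log\varrho-(1-\theta_i)\log|1+\mathrm iv_i|\bigr)-\kappa\mathcal G_0(\xi)+O(1/\alpha).\tag{6.2}$$
When $\Theta\le2$, we use $\beta=0$ and $D_0\le2L$ in place of Lemma 4.2.

Call $i\in W$ *light* if $\theta_i\le\alpha^{-2/3}$, and *heavy* otherwise. There are at most $\alpha^{2/3}N$ heavy indices. For light $i$ let
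$$e_i(z)=e^{\eta_i(z-1)}z^{-\alpha(1-\theta_i)},\qquad\eta_i=\alpha\bigl(1+\Theta\varphi_i(0)+\chi_i(0)\bigr).$$
Since $|\eta_i-\alpha|\le\alpha\theta_i$, Lemma 5.1 applies. It gives a probability measure $\Pi_i$ and a constant factor $M_i$. With $M=2\pi\alpha^{\alpha-1}e^{-\alpha}/\Gamma(\alpha)$, Stirling's formula gives $|\log(M_i/M)|\le C(\alpha\theta_i^2+\theta_i)$.

With the other variables fixed, the integrand of (3.1) is $e_i(z_i)$ times a bounded holomorphic function on $\operatorname{Re}z_i\ge\varrho$. So we may apply Lemma 5.1 to the light variables one at a time. Absolute convergence at each stage follows from (6.2).

Let $\omega$ be the product of the measures $\Pi_i$, Lebesgue measure in the heavy $v_i$, and Lebesgue measure in $w$ for the norm $\|\cdot\|$, multiplied by the constant
$$\Theta^{|S|/2}\prod_{i\text{ heavy}}(1+\Theta t_i)^{1/2}.$$
Put $\mu=\omega\cdot\prod_{i\text{ light}}M_i/(Me_i(z_i))$. Then (3.1) is a positive multiple of
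$$Z=\Theta^{-1/2}\int e^{\alpha(\Theta\mathcal H+\mathcal B)}d\mu .$$
The factors $|e_i|$ cancel the light terms of (6.2), up to $\exp(C\sqrt\alpha\,\theta_i)$ each. Hence
$$\bigl|e^{\alpha(\Theta\mathcal H+\mathcal B)}\mu\bigr|\le e^{O(\ell)-\kappa\alpha\mathcal G_0}\,\omega.\tag{6.3}$$

We also have
$$\iint e^{-\kappa\alpha\mathcal G}\,d\omega\,d\beta\le e^{O(\ell)}.\tag{6.4}$$
Indeed, a heavy variable contributes at most
$$\int\exp\Bigl(-\Theta t_i\min\Bigl(1,\frac{(v-\beta)^2}{1+\beta^2}\Bigr)\Bigr)\frac{dv}{1+v^2}\le C(1+\Theta t_i)^{-1/2}.$$
The variable $w$ contributes at most $e^{O(1)}((1+\beta^2)/\Theta)^{|S|/2}$, and the remaining integral over $\beta$ is bounded.

*Step 2: the radial variable.* By (6.1), (6.3) and (6.4), the set $\{\mathcal G_0>\varepsilon N\}$ contributes at most $e^{O(\ell)-\kappa\varepsilon s}$ to $Z$. On its complement put $b_*=p_W/\sum_W(t_i/z_i)$, and insert
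$$1=\sqrt{\kappa_1\alpha\Theta/\pi}\int e^{\kappa_1\alpha\Theta(b-b_*)^2}\,d\operatorname{Im}b .$$
We have $b-b_*=b\hat P_1/(p_W+\hat P_1)$. Evaluating this at the minimizer $\beta'$ of $\mathcal G(\xi,\cdot)$ shows that, for all $\beta$,
$$\operatorname{Re}(b-b_*)^2\le-\tfrac13(\beta-\beta')^2+O(D_{\beta'}).$$
Choose $\kappa_1\gtrsim1$ small. By (6.1), the new integrand obeys (6.3) with $\mathcal G$ in place of $\mathcal G_0$. With an error of the same form, we may thus restrict to
$$\Omega=\{(\xi,\beta):\mathcal G\le\varepsilon N\}.$$

Using orthonormal coordinates for $\|\cdot\|$, define
$$X=(X_0,X_S,X_P)=\bigl(b-1,\ \sqrt{\Theta/N}\,b\hat u,\ \sqrt{\Theta/N}\,\hat P\bigr)\in\mathbb C^{1+|S|+k}.$$
Here $b\hat u=\mathrm i\varrho(w-\beta a_S)$. For $|\beta|\le r$ we have $|\hat P|^2\lesssim D_\beta$ and $|\operatorname{Re}\hat P|\lesssim D_\beta+|\beta|\sqrt{D_\beta}$. So on $\Omega$,
$$|X|^2\lesssim\mathcal G/N+1/\alpha,\qquad|\operatorname{Re}X|^2\lesssim(\mathcal G/N)^2+1/\alpha.\tag{6.5}$$

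By Proposition 3.2 and (3.4), the integrand on $\Omega$ is $\exp\bigl(\alpha\sum_W\psi_i(z_i,b)+s\Psi(X)\bigr)$, where
$$\psi_i(z,b)=\Theta\frac{(z-b)^2}z\varphi_i(b/z)+z-1-\log z+\frac{(z-1)^2}z\chi_i(1/z),$$
$$N\Psi=\Theta bR_1(\hat u,\hat P)+R_2(u,P)+\kappa_1\Theta(b-b_*)^2 .$$
We have $u=b\hat u+(b-1)a_S$ and $P_j=b^{-j}\hat P_j+(b^{-j}-1)\sum t_i^j$. Since $1\le N\lesssim\Theta$, the function $\Psi$ is holomorphic and $O(|X|^2)$ on a ball $|X|\le r$.

Let $\nu_1$ be the image under $X$ of this integrand times $d\mu\,d\beta$ on $\Omega$. It suffices to prove that $\nu_1$ is regular. Its total mass is then at least $e^{-O(\ell)}$ in modulus, which exceeds the errors above because $s/\ell=\alpha^{1/4}$.

*Step 3: a product model.* For $\beta_0\gtrsim1$ and $1\le K_0\lesssim1$ to be chosen, let $\nu_0$ be the image under $X$ of
$$\exp\Bigl(\alpha\sum_W\psi_i(z_i,b)+s(K_0X_0^2+X_S\cdot X_S)\Bigr)d\mu\,d\beta,\qquad|\beta|\le\beta_0 .$$
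By (3.3), the modulus of this measure is at most
$$e^{O(\ell)-\kappa\alpha\mathcal G-\kappa s|X|^2}\,d\omega\,d\beta.\tag{6.6}$$
For $\Theta>1$ this uses $\gamma/\sigma=1/100$. For $\Theta=1$ it uses $D_\beta\lesssim D_0+\beta^2$.

We claim that $\nu_0$ is regular. In its transform, the integral over $w$ is Gaussian. Using Lemma 5.1 in reverse, the variable $z_i$ contributes
$$I_i(b,\zeta)=\int\exp\alpha\Bigl(\psi_i(z,b)+\sqrt{\Theta N}\sum_{j=1}^k\zeta_jt_i^j\bigl((b/z)^j-1\bigr)\Bigr)d\operatorname{Im}z,$$
divided by $M$ if $i$ is light. The line of integration may be moved within the right half-plane. We need four estimates for complex $(b,\zeta)$ with $|b-1|+|\zeta|\le r$.

(i) *Nonvanishing.* The function $\psi_i(z,1)$ has a double zero at $1$, with second derivative comparable to $1+\Theta t_i$. For $z=1+\mathrm iv$ its real part is at most $-\frac12\log|z|-c\Theta t_i\min(1,v^2)$. On $\operatorname{Re}z\ge1-1/(4k)$, the bracket in $I_i$ differs from $\psi_i(z,1)$ by $O(r\Theta t_i)$. Apply Lemma 5.2 on a small interval about $1$, and the bound on the real part outside it. For small $r$ this shows that $I_i\ne0$, and that $|I_i(1,0)|$ is comparable to $(\alpha(1+\Theta t_i))^{-1/2}$.

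(ii) *Light indices.* On $z=1+\mathrm iv$ we have
$$|e^{\alpha\psi_i(z,1)}-e^{\alpha(z-1)}z^{-\alpha}|\le\alpha\theta_iv^2|z|^{-\alpha/2}.$$
Hence $|I_i(1,0)/M-1|\le C\theta_i$.

(iii) *Indices with $\Theta t_i\le1$.* The argument in (i) still applies if the perturbation is multiplied by any complex number of modulus at most $2/\theta_i$. The Borel–Carathéodory inequality in this multiplier gives
$$\log\bigl(I_i(b,\zeta)/I_i(1,0)\bigr)=O(\alpha\theta_i).$$
Moreover $|\partial_b\psi_i(1+\mathrm iv,1)|\le C\theta_i|v|$, so $\partial_b\log I_i(1,0)=O(\sqrt\alpha\,\theta_i)$.

(iv) *Indices with $\Theta t_i>1$.* Integrate on the line $z=b+\mathrm iv$. There the term containing $\zeta$ is $O(\sqrt{\Theta N}\,t_i|\zeta|\min(1,|v|))$. Using (3.3) and completing the square, we get
$$\log|I_i(b,\zeta)/I_i(1,0)|\lesssim1+\alpha|b-1|^2+\alpha Nt_i|\zeta|^2 .$$
The Borel–Carathéodory inequality on $|b-1|\le\alpha^{-1/2}$ gives $\partial_b\log I_i(1,0)=O(\sqrt\alpha)$.

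Now put $\Lambda(b,\zeta)=s^{-1}\sum_W\log(I_i(b,\zeta)/I_i(1,0))$. By (i), (iii) and (iv), it is holomorphic with $\operatorname{Re}\Lambda\lesssim1$. So $\Lambda=O(1)$ on the ball of radius $r/2$, and $\partial_b\Lambda(1,0)=O(\alpha^{-1/2})$.

Take $\beta_0=r/10$. Then take $K_0\lesssim1$ so large that Lemma 5.2 applies to the remaining integral
$$\int_{|\beta|\le\beta_0}e^{s(K_0(b-1)^2+\zeta_0(b-1)+\Lambda(b,\zeta))}\,d\beta .$$
It is nonzero for $(\zeta_0,\zeta)$ in a ball of radius $\gtrsim1$. At the origin its modulus is at least $e^{-O(\ell)}$.

By (i) and (ii), the constant in $\omega$ and the powers of $M$ cancel the Gaussian normalization and the factors $I_i(1,0)$, up to $e^{O(\ell)}$. This proves that $\nu_0$ is regular.

*Step 4: comparison.* As in (5.1), the transform of $\nu_0$ has modulus at least $e^{-O(\ell+s|\zeta|^2)}$ on a ball of radius $\gtrsim1$. By (6.4) and (6.6), restriction to $\Omega$ changes it by at most $e^{O(\ell+s|\zeta|^2)-\kappa\varepsilon s}$. So the restricted measure, again called $\nu_0$, is regular.

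By (6.3)–(6.6), both $\nu_0$ and $\nu_1$ are concentrated at a rate $\kappa\gtrsim1$. Moreover $\nu_1=e^{s\Psi_1}\nu_0$, where $|\Psi_1|\le K|X|^2$ with $1\le K\lesssim1$. The constant $K$ does not depend on $\varepsilon$.

Let $\nu_2=e^{2KsX\cdot X}\nu_0$. We have
$$2K\operatorname{Re}(X\cdot X)+K|X|^2\le4K|\operatorname{Re}X|^2 .$$
Fix $\varepsilon\gtrsim1$ so small that, by (6.5), the right side is at most $\kappa\mathcal G/(2N)+O(1/\alpha)$ on $\Omega$. Then (6.4) and (6.6) show that $\nu_2$ is concentrated at rate $K$.

Apply Proposition 5.3 first from $\nu_0$ to $\nu_2$, and then from $\nu_2$ to $\nu_1$. It follows that $\nu_1$ is regular, and so $Z\ne0$. Every condition imposed on $\alpha$ has the form $\alpha\ge(2k)^C$. Since $2k\le(k+1)^2$, the theorem follows. ∎

In terms of power series, we obtain an analogue of Szegő's theorem for every value of $n-m$.

**Corollary 6.2.** *Let $\alpha\ge(n-m+1)^C$ and $c_1,\dots,c_n>0$. Then all Taylor coefficients of $E_{m,n}(c_1-z_1,\dots,c_n-z_n)^{-\alpha}$ at the origin are nonnegative.*

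**Remark 6.3.** Let $\alpha_k$ be the least nonnegative number such that $E_{n-k,n}^{-\alpha}$ is completely monotone for all $n\ge k+2$ and all $\alpha\ge\alpha_k$. Theorem 6.1 and [KMS, Theorem 6.6] give
$$k/2\ \le\ \alpha_k\ \le\ (k+1)^C .$$
Conjecture 1.1 asserts equality on the left. Our exponent $C$ is effective, but we have not computed it, and the proof does not give a linear bound.
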